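\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\TR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\sg}{sgn}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
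\DeclareMathOperator{\arsinh}{arsinh}

\begin{document}
\title[The energy of scalar-flat K\"ahler toric metrics]
{The energy of complete scalar-flat K\"ahler toric $4$-orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the $L^2$ norm of the curvature of every complete scalar-flat K\"ahler toric $4$-orbifold, with no assumption on its topology, its asymptotics or the properness of its moment map. The answer is a sum of cotangents over the edges of the moment image. It follows that the metrics of Abreu and Sena-Dias are the only non-flat ones of finite energy on manifolds with one end, whereas there are manifolds with infinitely many ends and arbitrarily small energy. The proof rests on a Poisson formula for all these metrics, which also proves a uniqueness conjecture of Weber.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we determine the energy, or Calabi functional, $\int_X|\TR|^2$ of all complete scalar-flat K\"ahler toric $4$-orbifolds $X$. Answering a question of Donaldson \cite{d2}, Sena-Dias \cite{s1} proved that it is finite for the metrics constructed in \cite{as} on strictly unbounded toric orbifolds. Here ``toric'' will only mean that a $2$-torus acts effectively, holomorphically and with a moment map.

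We need some terminology, which is justified in Sections \ref{background} and \ref{metrics}. The closure $P\subset\bbR^2$ of the moment image is convex. The complex curves fixed by circle subgroups lie over straight pieces of $\p P$, the \emph{edges}. There may be infinitely many edges, and they need not cover $\p P$. An edge $e$ has an interior normal $\nu_e\in\bbZ^2$, which is the primitive normal multiplied by the order of the orbifold group along the curve. When $P$ contains no line, the metric also determines a vector $w$ in the asymptotic cone of $P$. For the metrics of \cite{as} this is the parameter $\nu$, turned through a right angle.

To the two ends of an edge $e$ we attach angles $\alpha_e^\pm\in[0,\pi)$ as follows.
\begin{itemize}
\item At a finite endpoint, take the exterior angle of $P$ (zero if $P$ has no corner there).
\item At an infinite end, take the angle between the ray $e$ and $w$ if $w\neq0$, and the opening angle of the asymptotic cone of $P$ if $w=0$.
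\end{itemize}
With $\cot 0=\infty$, set
\[
\lambda_e=\frac{\cot\alpha_e^-+\cot\alpha_e^+}{|\nu_e|^2}\in[0,\infty],\qquad
\Lambda=\sum_e\lambda_e,\qquad
\chi=\sum_p\frac{1}{|\Gamma_p|}-\chi_\infty .
\]
The last sum is over the fixed points of the torus, and $\Gamma_p$ is the orbifold group at $p$. We put $\chi_\infty=1/|\det(\nu_e,\nu_{e'})|$ if $w=0$ and there are two unbounded edges $e,e'$, and $\chi_\infty=0$ otherwise. All norms of curvature tensors are full tensor norms, and $W$ is the Weyl tensor.

\begin{thm}\label{main}
Let $X$ be a complete scalar-flat K\"ahler toric orbifold of real dimension $4$. If $P$ contains a line, or if two edges are parallel, then $X$ is flat or has infinite energy. In all other cases
\[
\int_X|W|^2=16\pi^2\Lambda ,
\]
and the energy is finite if and only if $\Lambda<\infty$. When it is finite, the series defining $\chi$ converges and
\[
\int_X|\Ric|^2=8\pi^2(\Lambda-2\chi),\qquad \int_X|\TR|^2=32\pi^2(\Lambda-\chi).
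\]
\end{thm}

For the metrics of \cite{as} there are finitely many edges and all the angles are positive. So Theorem \ref{main} contains the theorem of \cite{s1}, with the energy in closed form. It also gives a converse.

\begin{cor}\label{cor}
Consider complete, non-flat, scalar-flat K\"ahler toric $4$-manifolds $X$.
\begin{enumerate}
\item If $X$ has one end, its energy is finite if and only if it is strictly unbounded and carries one of the metrics of \cite{as}, with $w$ either zero or interior to the asymptotic cone of $P$.
\item If $X$ has finitely many ends, its energy is finite if and only if $P$ contains no line, the edges are finite in number and pairwise non-parallel, and no angle $\alpha_e^\pm$ vanishes.
\item For every $\eps>0$ there is such an $X$ with infinitely many ends and energy less than $\eps$.
\end{enumerate}
\end{cor}

The energy was known explicitly in some cases. In \cite{s1} it is reduced to an integral in one variable for the metrics of \cite{as}, and this is evaluated on the minimal resolutions of singularities of type $A$. Atiyah and LeBrun \cite{al} treat gravitational instantons. Weber \cite{w1} computes the energy of Donaldson's metrics on $\bbC^2$ and shows that two exceptional metrics have infinite energy.

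To prove Theorem \ref{main} we first have to describe all the metrics to which it applies. Weber \cite{w2,w3} classified them when the moment image is a closed polygon with finitely many edges and connected boundary. Sena-Dias \cite{s2} did so on strictly unbounded toric manifolds with their standard complex structure. Feng \cite{f} constructed examples with cusps and proved their uniqueness under a boundary condition on the symplectic potential. Examples with infinitely many edges go back to \cite{akl}.

We assume only completeness. Theorem \ref{poisson} shows that, if $P$ contains no line, the metric is given by an explicit integral in terms of $P$, the edges, their normals and $w$. Proposition \ref{lines} covers the other cases, including the strip, which is left open in \cite{w2,w3}. Together they prove Conjecture 2 of \cite{w2}, that apart from the strip the labelled moment image determines the metric up to two parameters. They also answer the strong uniqueness question of \cite{f} for complete metrics. We do not decide exactly which data give a complete metric when edges accumulate at a finite point, and Theorem \ref{main} does not require this.

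The local form of the metrics is due to Joyce \cite{j}, and we use Donaldson's version \cite{d1}. Superposing solutions along the boundary of the hyperbolic plane, and passing between K\"ahler metrics in one conformal class, are ideas from \cite{j,cs}. Two observations of Weber, and a method from the theory of conformal maps, are credited where they are used.

The plan is the following. Section \ref{background} collects background. In Section \ref{isothermal} we show that completeness controls the isothermal coordinates $(H,r)$ globally, and in Section \ref{metrics} we write the metrics down. Section \ref{chern} expresses the energy through characteristic forms and sets up a convenient conformal gauge. Sections \ref{first} and \ref{pontryagin} evaluate the two characteristic integrals. In each case the lower bound comes from a Dirichlet integral in one variable and the upper bound from Fatou's lemma, so that no decay of the curvature is needed. Section \ref{explicit} contains examples and the proof of Corollary \ref{cor}.

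\section{Background}\label{background}

\begin{defn}
A K\"ahler toric $4$-orbifold is a connected K\"ahler orbifold $(X,g)$ of real dimension $4$ with an effective, holomorphic, Hamiltonian action of $\bbT^2=\bbR^2/2\pi\bbZ^2$. The moment map $x:X\to\bbR^2$ is not required to be proper.
\end{defn}

Throughout, $X$ is complete and scalar-flat. We write $v^\perp=(v_2,-v_1)$, so that $v'\cdot v^\perp=\det(v',v)$.

We recall the local theory from \cite{lt,a,acgt}. The quotient $\Sigma=X/\bbT^2$ is a surface with corners, and a complete locally compact length space. The map $x$ identifies it locally with an open subset of a plane, a half-plane or a convex sector. The edges are the components of $\p\Sigma$ minus the corners. A corner between $e$ and $e'$ is a fixed point $p$, with $|\Gamma_p|=|\det(\nu_e,\nu_{e'})|$. Over the interior $\Sigma_0$ the action is free, and locally
\[
g=G(d\xi,d\xi)+G(d\theta,d\theta),\qquad G=(\Hess u)^{-1},\qquad \xi=(u_{x_1},u_{x_2}),
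\]
where $u(x)$ is the symplectic potential and $\xi+i\theta$ are complex coordinates. The first summand is the quotient metric $g_\Sigma$.

Put $r=\sqrt{\det G}$. Near a boundary point let $\ell_e=\nu_e\cdot x+\text{const}$ define the edges through it. Then $G$ is smooth in $x$ up to the boundary, and
\begin{equation}\label{boundary}
\xi-\tfrac12\sum\nu_e\log\ell_e\ \text{ is smooth},\qquad r^2\big/\prod\ell_e\ \text{ is smooth and positive}.
\end{equation}

By Abreu's formula, scalar-flatness says that $r$ is harmonic for $g_\Sigma$. We let $\zeta=H+ir$ be holomorphic, with values in the upper half-plane $\bbH$. The area form of $g_\Sigma$ is $r^{-1}dx_1\wedge dx_2$, and
\begin{equation}\label{star}
*dx=r\,d\xi^\perp,\qquad\text{so}\qquad \dv(r^{-1}\nabla x)=0,\quad \dv(r\nabla\xi)=0
\end{equation}
in any isothermal coordinate. Where $\zeta$ is a coordinate, put $\Phi=r(\xi_H+i\xi_r)\in\bbC^2$. Then $x_H=(\im\Phi)^\perp$, $x_r=-(\re\Phi)^\perp$ and
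\begin{equation}\label{joyce}
g_\Sigma=V|d\zeta|^2,\qquad G(v,v)=\frac{|\det(v,\Phi)|^2}{V},\qquad V=\frac{\det(\re\Phi,\im\Phi)}{r}.
\end{equation}
Conversely, any solution of $\xi_{HH}+\xi_{rr}+\xi_r/r=0$ with $V>0$ defines a scalar-flat K\"ahler metric by these formulas \cite{j,d1}.

Near every point of $\p\Sigma$, the function $\zeta$ is a chart onto a half-disc. Indeed, by \eqref{boundary}, $g_\Sigma$ is smooth and even in the variables $\sqrt{\ell_e}$, and $r$ extends to an odd harmonic function of them. Thus $d\zeta\neq0$ at a point of an edge, while at a corner $\zeta$ has a simple critical point and opens the right angle. It also follows from \eqref{boundary} that
\begin{equation}\label{speed}
x_H=\nu_e^\perp\quad\text{on the edge } e .
\end{equation}

The length estimate in the next proof is the one used by Weber in \cite{w3}.

\begin{lemma}\label{convex}
The set $P=\overline{x(X)}$ is convex. The map $x$ embeds $\Sigma$ as an open subset of $P$, and takes $\Sigma_0$ onto the interior of $P$.
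\end{lemma}
\begin{proof}
Work on the universal cover of $\Sigma$, on whose interior $\xi$ is defined globally. Call a path on $[0,1]$ a segment if $x$ is affine along it. A segment $c$ in the interior, from $p$ to $q$, has
\[
\int_0^1|\dot c|^2=(x(q)-x(p))\cdot(\xi(q)-\xi(p)).
\]
Fix an interior point $p$. The set of points joined to $p$ by interior segments is open. If such points converge to an interior point $q$, the formula and completeness give a limiting segment from $p$ to $q$. The set of times at which it lies in the boundary is closed. It is also open, because a non-negative affine function which vanishes inside an interval vanishes identically. So it is empty.

Hence any two interior points are joined by an interior segment. Therefore $x$ is injective on the interior, its image there is convex, and the cover is trivial. Since $x^{-1}$ is continuous on the interior of $P$, we have $x(\p\Sigma)\subset\p P$. The half-plane or sector which models $\Sigma$ near a boundary point must then coincide locally with $P$. This gives openness and injectivity on all of $\Sigma$.
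\end{proof}

For the Hessian metric $g_\Sigma$ the Gauss curvature satisfies $2K_\Sigma=\frac14|D^3u|^2-|d\log r|^2$. Let $z$ be an isothermal coordinate and $e^\psi$ the Jacobian of $x$ with respect to $z$, so that $g_\Sigma=r^{-1}e^\psi|dz|^2$. As $r$ is harmonic,
\begin{equation}\label{super}
\Delta_\Sigma\psi=-2K_\Sigma-|d\log r|^2=-\tfrac14|D^3u|^2\le0 .
\end{equation}
This is Weber's remark that $rg_\Sigma$ has non-negative curvature \cite{w2}.

If $r$ is constant then $X$ is flat. For in this case $\p\Sigma$ is empty and $K_\Sigma\geq0$, so $\Sigma$ is conformally $\bbC$ by \cite{h}. The $x_i$ are harmonic, and the holomorphic function $\p_zx_2/\p_zx_1$ takes no real value. It is therefore constant, and so is $G$. \emph{From now on $r$ is not constant.}

\section{Isothermal coordinates}\label{isothermal}

The surface $\Sigma_0$ is simply connected and carries a non-constant positive harmonic function. So there is a conformal coordinate $z$ which identifies it with the unit disc $\bbD$. By Schwarz reflection in the boundary charts $\zeta$, the map $z$ extends to an embedding of $\Sigma$. Thus
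\[
\Sigma=\overline\bbD\setminus E,\qquad E\subset\p\bbD\ \text{closed}.
\]
By completeness, a path which tends to a point of $E$ has infinite length. Our first aim is to show that $E$ is small. We begin with a substitute for Koebe's distortion theorem.

\begin{lemma}\label{koebe}
There is a constant $C$ such that, for all $v\neq0$,
\[
|\nabla\psi|+|\nabla\log G(v,v)|\le \frac{C}{1-|z|}.
\]
\end{lemma}
\begin{proof}
Put $x_v=v\cdot x$ and $\eta_v=\det(v,\xi)$, so that $*dx_v=r\,d\eta_v$. On a line $x_v=\text{const}$ in $P$, the function $\eta_v$ is the derivative of the strictly convex function $u$ along that line. Since $P$ is convex, $(x_v,\eta_v)$ is injective.

Fix $z_0$, rescale the disc of radius $(1-|z_0|)/2$ about it to $\bbD$, and let $f=x_v+ir(z_0)\eta_v$ there. Then $f$ is injective and
\[
f_{\bar z}=\frac{a-1}{a+1}\,\overline{f_z},\qquad a=\frac{r}{r(z_0)}.
\]
The function $a$ is harmonic, $a(0)=1$, and $\frac13\le a\le3$ by Harnack's inequality. So $f$ is $3$-quasiconformal. By a translation and a real dilation, arrange that $f(0)=0$ and $|f(\frac12)|=1$.

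The $3$-quasiconformal embeddings with this normalization form a compact family \cite[II.5]{lv}. By elliptic regularity, the set of all pairs $(a,f)$ with the properties just listed is compact in $C^\infty_{\rm loc}$. For each pair, $f$ is real analytic, and its lowest Taylor term at $0$ is holomorphic because $a(0)=1$. Injectivity forces this term to be linear. Hence $|\nabla^2\re f(0)|\le C|\nabla\re f(0)|$ uniformly, that is,
\[
|\nabla^2x_v|\le \frac{C}{1-|z|}\,|\nabla x_v| .
\]
Apply this to two vectors $v$ for which the $\nabla x_v(z_0)$ are orthonormal. This bounds $\nabla\psi$. The other bound follows from $G(v,v)=re^{-\psi}|\nabla x_v|^2$ and Harnack's inequality.
\end{proof}

The next proof uses the method of integral means from the theory of conformal maps \cite[Chapter 8]{po}.

\begin{prop}\label{null}
The set $E$ has measure zero.
\end{prop}
\begin{proof}
For $p>0$ let $I(t)=\int_0^{2\pi}e^{p\psi(te^{i\vartheta})}d\vartheta$, and put $b=p^2C^2$. By \eqref{super} and Lemma \ref{koebe},
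\[
t^{-1}(tI')'\le b(1-t)^{-2}I .
\]
The function $I_0=(1-t^2)^{-b}$ satisfies the reverse inequality. So $t(I'I_0-II_0')$ is non-increasing, hence non-positive, and $I\le I(0)I_0$.

Choose $p$ so small that $b<p/2$. The set of $\vartheta$ for which $e^\psi>2^{n/2}$ at $(1-2^{-n})e^{i\vartheta}$ has measure $O(2^{n(b-p/2)})$, which is summable. By the Borel--Cantelli lemma and Lemma \ref{koebe}, $e^\psi=O((1-|z|)^{-1/2})$ along almost every radius. Harnack's inequality gives $r\geq c(1-|z|)$. The length element along such a radius is therefore $O((1-|z|)^{-3/4})|dz|$. The radius has finite length and does not end in $E$.
\end{proof}

Write $r$ as the Poisson integral of a positive measure $\mu$ on $\p\bbD$. It is supported in $E$.

\begin{prop}\label{poles}
One of the following holds.
\begin{enumerate}
\item All edges lie on one component of $\p P$. Then $\zeta:\Sigma_0\to\bbH$ is a biholomorphism, and $x$ is bounded on bounded subsets of $\bbH$. The boundary values of $x$ move monotonically along that component, from one of its ends to the other.
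\item $P$ is a strip with edges on both boundary lines. Then there are two points which carry $\mu$ and divide $\p\bbD$ into two open arcs, each containing the edges on one of the lines. The map $x$ is bounded near each point of these arcs.
\end{enumerate}
\end{prop}
\begin{proof}
On $\p\bbD\setminus E$ the Cauchy--Riemann equations give
\[
|dH|=c\left(\int\frac{d\mu(z')}{|z-z'|^2}\right)|dz| .
\]
Let $I$ be an open arc with $\mu(I)>0$. Since $E$ is null, Tonelli's theorem gives $\int_{I\setminus E}|dH|=\infty$. The normals are integral, so $|dx|\geq|dH|$ by \eqref{speed}. As $x$ is injective and bounded parts of $\p P$ have finite length, $x(I\setminus E)$ is unbounded. In particular $P$ is unbounded, and $\p P$ consists of one or two curves homeomorphic to $\bbR$.

Take two points of $\p\Sigma$ whose images lie on the same component $L$ of $\p P$. The chord between them is mapped to an arc which cuts off a bounded part of $P$. This part corresponds to one side of the chord, and so to an open arc of $\p\bbD$. The points of $\p\Sigma$ on that arc are exactly those mapped between the two given points of $L$. By the first paragraph, the arc has $\mu$-measure zero.

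Moving the two points apart along $L$, we obtain an increasing union $I_L$ of such arcs. It satisfies $I_L\cap\p\Sigma=x^{-1}(L)$ and $\mu(I_L)=0$, and $x$ is bounded near each of its points. Since $\p\Sigma$ is dense in $\p\bbD$, the arcs $I_L$ are disjoint and have dense union.

If there are two arcs we are in case (2). If there is one, $\mu$ is a point mass and $\zeta$ is a M\"obius map of $z$ which takes $I_L$ to $\bbR$. The remaining claims in (1) follow from the above and \eqref{speed}.
\end{proof}

\section{The complete metrics}\label{metrics}

In case (1) of Proposition \ref{poles} we use the coordinate $\zeta$, and write $\Sigma=\overline\bbH\setminus E$ with $E\subset\bbR$ closed and null. Set
\[
\rho_t=|\zeta-t|,\qquad \rho=|\zeta|,\qquad K_t=\frac{r^2}{2\rho_t^3}.
\]
Then $\int K_t\,dt=1$, and $K_t$ is an approximate identity as $r\to0$.

If $\ell\geq0$ solves $\dv(r^{-1}\nabla\ell)=0$ on $\bbH$, then $\ell/\sqrt r$ is an eigenfunction of $r^2(\p_H^2+\p_r^2)$ with eigenvalue $3/4$. The Poisson representation of positive eigenfunctions on hyperbolic space (see \cite{su}) says that
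\begin{equation}\label{herglotz}
\ell=cr^2+\int K_t\,d\mu_\ell(t)
\end{equation}
for a unique constant $c\geq0$ and a unique measure $\mu_\ell\geq0$. The measure is the vague limit of $\ell(t,r)dt$ as $r\to0$. So if $\ell$ is bounded on bounded sets and has boundary values almost everywhere, then $\mu_\ell=\ell(t,0)dt$.

\subsection{When $P$ contains no line}
Here we are in case (1). The boundary value $\gamma=x|_{\bbR\setminus E}$ is monotone along $\p P$, hence locally of bounded variation. Define an $\bbR^2$-valued measure $N$ on $\bbR$ by $d\gamma=N^\perp$. By \eqref{speed}, $N=\nu_e\,dt$ on each edge.

\begin{thm}\label{poisson}
Suppose that $P$ contains no line. Then $\int(1+t^2)^{-1}d|N|<\infty$, and there is a vector $w$ in the asymptotic cone of $P$ such that
\begin{equation}\label{rep}
x=\frac{r^2}{2}w+\int K_t\,\gamma(t)\,dt,\qquad
\Phi=r\,w^\perp+\int\frac{r(\zeta-t)}{2\rho_t^3}\,dN(t).
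\end{equation}
The boundary of $P$ is the union of the segments $[\gamma(t-),\gamma(t+)]$. The metric is determined by $P$, the edges with their normals, and $w$.
\end{thm}
\begin{proof}
The affine functions which are non-negative on $P$ span all affine functions. Applying \eqref{herglotz} to them gives the formula for $x$, and $\int|\gamma|(1+|t|)^{-3}dt<\infty$. It also gives $v\cdot w\geq0$ whenever $v\cdot x$ is bounded below on $P$, so $w$ lies in the asymptotic cone.

By this formula, the limit points of $x$ as $\zeta\to t$ lie in $[\gamma(t-),\gamma(t+)]$. Every point of $\p P$ is such a limit point for some $t$, since a large half-disc is mapped onto a part of $P$ containing a neighbourhood of it. So $\gamma$ jumps only across straight pieces of $\p P$, and $|N|$ measures arc length on $\p P$. The tangent direction of $\p P$ converges at each end. Hence $|N|([0,t])\le C(1+|\gamma(t+)|)$, and similarly for $t<0$. This gives the integrability of $N$.

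The formula for $\Phi$ follows by differentiating and integrating by parts, using $\p_rK_t=-\p_H\big(r(H-t)/2\rho_t^3\big)$.

Finally, $E$ is null. So, by \eqref{speed}, the increment of $H$ along an arc $I\subset\p P$ is $\sum_e\text{length}(e\cap I)/|\nu_e|$. This determines $\gamma$ up to a translation of $H$. With $w$ it determines the metric \eqref{joyce} on $\Sigma_0\times\bbT^2$, of which $X$ is the completion.
\end{proof}

When there are finitely many edges and $E$ is empty, \eqref{rep} is the formula of \cite{as} with $\nu=w^\perp$.

The direction of $N$ at $t$ is an interior normal to $P$. It turns counterclockwise as $t$ increases, through a total angle of at most $\pi$. From \eqref{joyce} and \eqref{rep},
\begin{equation}\label{V}
V=\int K_t\,w\cdot dN(t)+\iint_{t<t'}\frac{r^2(t'-t)}{4\rho_t^3\rho_{t'}^3}\det\big(dN(t),dN(t')\big),
\end{equation}
and both integrands are non-negative.

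\begin{lemma}\label{faces}
If $N$ has constant direction on an open interval, that interval lies in a single edge. If two edges have a common endpoint in $\bbR$ which is not an atom of $N$, it is a corner of $\Sigma$.
\end{lemma}
\begin{proof}
Let $\zeta=t+ir$ with $r\to0$, where $t$ is a point of the interval or the common endpoint. In the first case $\Phi$ is a complex multiple of a fixed real vector, of size $O(1/r)$, plus a term $O(r)$. In the second case $\Phi=O(1)$. In both, $V=O(1/r)$. So the vertical segment has finite length and $t\notin E$. In the first case $t$ is not a corner, because the normal does not turn.
\end{proof}

In particular, if two edges are parallel then their normals point in opposite directions, and both edges are unbounded.

\subsection{When $P$ contains a line}
By Proposition \ref{null} there are edges, so $P\neq\bbR^2$. The first case below is Weber's half-plane metric \cite{w1}. The second is a case of LeBrun's hyperbolic ansatz \cite{l}.

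\begin{prop}\label{lines}
\begin{enumerate}
\item If $P$ is a half-plane, then $\Sigma=\overline\bbH$ and $V=c_0+c_1r^2$ with $c_0>0$, $c_1\geq0$. The metric is flat if $c_1=0$ and has infinite energy otherwise.
\item If $P$ is a strip, then $\Sigma=\{(\tau,\phi)\in\bbR\times[0,\pi]\}$, the function $\cos\phi$ is affine in $x$, and
\[
r=\beta(\tau)\sin\phi,\quad g_\Sigma=U(d\tau^2+d\phi^2),\quad U=c_0+c_1\cos\phi+\Psi(\tau)\sin^2\phi .
\]
Here $\beta=ae^\tau+be^{-\tau}\neq0$ with $a,b\geq0$, $c_0>|c_1|$, $\Psi\geq0$ and $(\beta\Psi')'=2\beta\Psi$.
\end{enumerate}
\end{prop}
\begin{proof}
We allow real affine changes of $x$, which only multiply $\zeta$ by a constant.

(1) Let $P=\{x_1\geq0\}$. By \eqref{herglotz}, $x_1=cr^2$, and so $V=2c|\p_Hx_2|$. Since $x_2$ is locally bounded, the interior gradient estimate gives $V=O(1/r)$ locally, whence $E=\emptyset$. Now $V$ is a positive solution of $\dv(r^{-1}\nabla V)=0$, and it is constant on the boundary by \eqref{speed}. So $V=c_0+c_1r^2$ by \eqref{herglotz}.

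If $c_1=0$, then after a shear $x_2$ is affine in $H$, and the metric is flat. If $c_1>0$, the totally geodesic surfaces $\theta=\text{const}$ are not flat. Their curvature and the volume form of $X$ are independent of $H$, so the energy is infinite.

(2) Let $P=\{|x_1|\le1\}$. We claim that a bounded solution $f$ of $\dv(r^{-1}\nabla f)=0$ which vanishes on $\p\Sigma$ is zero. In both cases of Proposition \ref{poles}, $\zeta$ is a rational function of $z$. So the finite part of $\zeta(\overline\bbD\setminus\Sigma)$ is null, and lies in open sets $O_i\subset\bbR$ with $\sum|O_i|<\infty$. The positive solution
\[
B=|\zeta|+\sum_i\int_{O_i}K_t\,dt
\]
tends to infinity at every point of $\overline\bbD\setminus\Sigma$. The maximum principle gives $|f|\le\eps B$ for all $\eps>0$, which proves the claim.

If all edges lay on one line, the claim would make $x_1$ constant. So we are in case (2) of Proposition \ref{poles}. Map $\bbD$ conformally to the strip $0<\phi<\pi$, with the two distinguished points at $\tau=\pm\infty$. Then $r$ has the stated form, and $x_1=\pm\cos\phi$ by the claim. It follows that $U=|\p_\tau x_2|/\beta$. As in (1), $U=O(1/\sin\phi)$ locally, so each side of the strip is a single edge. By \eqref{speed}, $U$ is a positive constant on each side.

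Differentiating the equation for $x_2$ in $\tau$ gives
\[
\beta^{-1}(\beta U_\tau)_\tau+\sin\phi\,(U_\phi/\sin\phi)_\phi=0 .
\]
So $U$ is a positive harmonic function on hyperbolic $3$-space, written as $\sin^{-2}\phi\,(d\phi^2+d\tau^2+\beta^2d\vartheta^2)$ with $\vartheta\in\bbR$. In its Poisson representation, the discs $\phi=0$ and $\phi=\pi$ at infinity contribute $c_0+c_1\cos\phi$. The Poisson kernel of a point on the circle between them is $\sin^2\phi$ times a function of $(\tau,\vartheta)$. This gives the form of $U$, and the equation for $\Psi$ follows.
\end{proof}

In (2), $U$ determines $x_2$ up to an affine function of $x_1$, so it determines the metric.

\subsection{The Hermitian metric near the boundary}
We will apply \eqref{joyce} and \eqref{rep} to measures other than the one coming from $X$. For this we record a local calculation, essentially that of \cite{j,as}.

\begin{lemma}\label{local}
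Let $\Phi$ be given by \eqref{rep}, with $N$ and $w$ such that the integrands in \eqref{V} are non-negative and $N$ takes non-parallel values. For a basis $v,v'$ write $\xi=\xi'v+\xi''v'$, $y'=e^{2\xi'}$, $y''=e^{2\xi''}$.
\begin{enumerate}
\item If $N=v\,dt$ near $t_0$, then $(y',\xi'')$ are coordinates on $\overline\bbH$ near $t_0$, smoothly equivalent to $(H,r^2)$. In the basis $v,v'$ we have $G=\diag(y',1)M$, where $M$ is smooth, and is upper triangular with positive diagonal when $y'=0$.
\item If near $t_0$ the density of $N$ is $v$ on the left and $v'$ on the right, with no atom and $\det(v,v')>0$, then $(y',y'')$ are coordinates near $t_0$, onto a neighbourhood of the origin in the quadrant. We have $G=\diag(y',y'')M$, where $M$ is smooth, and is diagonal and positive at the origin.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $D=\det(v,v')$. By \eqref{joyce}, $V=Dr(\xi'_H\xi''_r-\xi'_r\xi''_H)$ and
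\[
G=\frac{D^2r^2}{V}\begin{pmatrix}|\nabla\xi''|^2&-\nabla\xi'\cdot\nabla\xi''\\-\nabla\xi'\cdot\nabla\xi''&|\nabla\xi'|^2\end{pmatrix}.
\]
In (1), $\xi-v\log r$ is smooth in $(H,r^2)$. At $t_0$,
\[
V=-D\xi''_H=w\cdot v+\int\frac{|\det(v,dN(t))|}{2(t-t_0)^2}>0,
\]
and the claim follows.

In (2), take $t_0=0$ and put $p=\rho+H$, $q=\rho-H$, so that $r^2=pq$. Then $\xi'-\frac12\log p$ and $\xi''-\frac12\log q$ are smooth in $(p,q)$. Also
\[
\rho\,\nabla a\cdot\nabla b=2(p\,a_pb_p+q\,a_qb_q),\qquad \rho V=2Dpq\,(\xi'_p\xi''_q-\xi'_q\xi''_p).
\]
Thus $\rho V$ is smooth and equals $D/2$ at the origin. Substituting, we find that $G_{11}/p$, $G_{12}/pq$ and $G_{22}/q$ are smooth, and that the first and last equal $D$ at the origin.
\end{proof}

\section{The Calabi functional and Chern classes}\label{chern}

\subsection{Characteristic forms}
Define
\[
A_k=\tfrac12G^{-1}\frac{\p G}{\p\xi_k},\qquad Y_k=\Tr A_k=\frac{\p\log r}{\p\xi_k}.
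\]
In the complex coordinates $\xi+i\theta$ the Hermitian connection is $\sum A_k(d\xi_k+i\,d\theta_k)$. The Ricci form is $\varrho=-\sum dY_k\wedge d\theta_k$.

On a scalar-flat K\"ahler surface, $\varrho$ and $W$ are anti-self-dual \cite{b}. So $|\Ric|^2d\mathrm{vol}=-2\varrho\wedge\varrho$ and $|W|^2d\mathrm{vol}=-16\pi^2p_1$, where $p_1=c_1^2-2c_2$ is the Pontryagin form. Integrating over the torus,
\begin{equation}\label{CW}
\begin{aligned}
\int_X|\Ric|^2&=8\pi^2\,\cC,&\qquad \cC&=-2\int_{\Sigma_0}dY_1\wedge dY_2,\\
\int_X|W|^2&=16\pi^2\,\cW,&\qquad \cW&=-2\int_{\Sigma_0}\Tr(dA_1\wedge dA_2).
\end{aligned}
\end{equation}
With the factor $-2$ included, both integrands are non-negative. Moreover
\begin{equation}\label{split}
|\TR|^2=|W|^2+2|\Ric|^2 .
\end{equation}

\subsection{A conformal change}\label{inversion}
For the rest of this section, $P$ contains no line and no two edges are parallel. There are then at least two edges. The measure $N$ may be complicated near $\zeta=\infty$, so we move that point.

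Choose an edge $e_0$ and translate $H$ so that $0\in e_0$. After a transformation in $SL(2,\bbR)$ we may take $\nu_{e_0}=(1,0)$. This preserves determinants of normals. It also preserves each $\lambda_e$, because
\begin{equation}\label{dets}
\lambda_e=\frac{\det(n^-,n^+)}{\det(n^-,\nu_e)\det(\nu_e,n^+)}
\end{equation}
when the angles are positive, where $n^\pm$ is obtained by turning $\nu_e$ through $\pm\alpha_e^\pm$.

Put $\hat\zeta=-1/\zeta$. Let $\hat N$ be the image of the measure $N/(t|t|)$ under $t\mapsto-1/t$, plus an atom $-2w^\perp$ at $0$. Let $\hat\Phi(\hat\zeta)$ be given by \eqref{rep} with the data $(\hat N,0)$. Since $\hat\zeta+1/t=(\zeta-t)/\zeta t$ and $\hat r=r/|\zeta|^2$, we find
\[
\hat\Phi=\frac{|\zeta|}{\zeta}\,\Phi .
\]
By \eqref{joyce}, the corresponding scalar-flat K\"ahler metric is $\hat g=|\zeta|^{-2}g$. It has the same $\cW$, by conformal invariance.

The vector $Y$ of the original metric is characterized by $Y\cdot\Phi=i$, that is, by $Y\cdot\hat\Phi=-i\hat\zeta/|\hat\zeta|$. This says that $Y_k=\p h/\p\hat\xi_k$, where $h=\arsinh(\hat H/\hat r)$.

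\emph{We now drop the hats.} The new measure is of the following kind.

\begin{defn}
A locally finite measure $N=(N_1,N_2)$ is \emph{normalized} if its direction turns counterclockwise through the angle $\pi$, and there is a compact interval $Z\ni0$ of positive length such that $N=(1,0)dt$ to the left of $Z$, $N=(-1,0)dt$ to the right of $Z$, and $N_2\geq c\,dt$ on $Z$ for some $c>0$.
\end{defn}

The last condition holds for our measure because $|\det(\nu_{e_0},\nu_e)|\geq1$ for $e\ne e_0$. Any normalized measure defines a metric on $\bbH\times\bbT^2$, as $V>0$ by \eqref{V}. We write its $\xi$ as
\begin{equation}\label{seta}
\xi=(s,\eta)=(h,0)-\frac12\int\frac{d\sigma(t)}{\rho_t},\qquad \sigma=N+(\sg t,0)\,dt,\qquad h=\arsinh\frac Hr ,
\end{equation}
where $\sigma$ is supported in $Z$. We define $\cW(N)$ by \eqref{CW}, and set
\[
\cC(N)=-2\int_\bbH dh_s\wedge dh_\eta .
\]
This integrand is also non-negative, since $h$ is harmonic for the metric, which means $\Tr(G^{-1}\Hess_\xi h)=0$. For the measure coming from $X$, the numbers $\cC(N)$ and $\cW(N)$ are the $\cC$ and $\cW$ of $X$.

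\begin{lemma}\label{halfplane}
For a normalized measure, $\xi$ is a diffeomorphism from $\bbH$ onto $\{\eta<0\}$. Each level set of $\eta$ joins the left component of $\bbR\setminus Z$, where $s=-\infty$, to the right one, where $s=+\infty$.
\end{lemma}
\begin{proof}
The function $\eta=-\frac12\int dN_2/\rho_t$ tends to $0$ at infinity and to $-\infty$ at $Z$. It maps each component of $\bbR\setminus Z$ diffeomorphically onto $(-\infty,0)$. Since $V>0$, its level sets are compact curves with two boundary points, along which $s$ is strictly monotone. So they are arcs, and $s=\pm\log r+O(1)$ at their ends.
\end{proof}

\subsection{Marks and step measures}
A \emph{mark} is an edge contained in $Z$, or an atom of $N$ with positive second component. Let $(p,q)$ be the density of $N$ on the edge, or the mass of the atom. The mark has three numbers:
\begin{itemize}
\item its slope $m=p/q$;
\item its weight $c$, which is $1/q$ for an edge and $0$ for an atom;
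\item its sign $\epsilon$, which is $1$ if it lies to the left of $0$ and $-1$ otherwise.
\end{itemize}
Slopes do not increase from left to right.

The angle $\alpha_e^+$ is the infimum of the angles from the direction of $N$ on $e$ to its directions on later edges and atoms. The same holds for $\alpha_e^-$ and earlier ones. At a finite endpoint of $e\subset\p P$ this follows from Theorem \ref{poisson} and the density of the edges in $\bbR$. At an infinite end it follows from the definition of the new atom, and from the fact that the limiting directions of $\p P$ bound the asymptotic cone.

Let $d_e^-$ and $d_e^+$ be the infima of $|m-m_e|$ over the marks before and after $e$, with $\inf\emptyset=\infty$. The addition formula for the cotangent gives
\begin{equation}\label{slopes}
\lambda_e=c_e^2\left(\frac1{d_e^-}+\frac1{d_e^+}\right)\quad(e\neq e_0),\qquad\quad \lambda_{e_0}=\sup m-\inf m ,
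\end{equation}
the second provided that $\alpha_{e_0}^\pm>0$.

For a finite set $\cM$ of marks with slopes $m_1>\dots>m_n$, put $d_j=m_j-m_{j+1}$ and
\[
\Lambda_\cM=m_1-m_n+\sum_{j=1}^{n-1}\frac{c_j^2+c_{j+1}^2}{d_j},\qquad
\chi_\cM=\epsilon_1c_1-\epsilon_nc_n+\sum_{j=1}^{n-1}\frac{\epsilon_j\epsilon_{j+1}c_jc_{j+1}}{d_j}.
\]
Then
\begin{equation}\label{square}
\Lambda_\cM-2\chi_\cM=\sum_{j=1}^{n-1}\frac{(d_j-\epsilon_jc_j+\epsilon_{j+1}c_{j+1})^2}{d_j}.
\end{equation}

A \emph{step measure} is a normalized measure without atoms for which $Z$ is divided into finitely many intervals of constant density, with distinct slopes and with $0$ among their endpoints. We regard these intervals as its edges, and as its marks.

\begin{lemma}\label{approx}
Suppose that all the angles $\alpha_e^\pm$ are positive. Then distinct marks have distinct slopes, and $\Lambda_\cM\to\Lambda$ as $\cM$ increases to the set of all marks. If moreover $\Lambda<\infty$, then:
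\begin{enumerate}
\item the series defining $\chi$ converges, and $\chi_\cM\to\chi$;
\item there are step measures $N^i$, with sets of marks $\cM^i$, such that $\limsup\Lambda_{\cM^i}\le\Lambda$, $\chi_{\cM^i}\to\chi$, and
\[
\cC(N)\le\liminf\cC(N^i),\qquad \cW(N)\le\liminf\cW(N^i).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Any two atoms are separated by an edge, so two equal slopes would give a zero angle. For the same reason every atom is a mark. The limit of $\Lambda_\cM$ follows from \eqref{slopes} by monotone convergence. If there is only one mark, then $N$ is a step measure and $\Lambda=\chi=0$. Assume that there are more.

(1) If $e\neq e_0$ and $d$ is the difference between its slope and that of another mark, then $\lambda_{e_0}\geq d$ and $\lambda_e\geq c_e^2/d$. Since $e_0$ was arbitrary, any two edges satisfy
\[
\frac1{|\det(\nu_e,\nu_{e'})|}\le\sqrt{\lambda_e\lambda_{e'}}.
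\]
So the series for $\chi$ converges.

Order $\cM\cup\{e_0\}$ cyclically. Then $\chi_\cM$ is a sum of terms $\pm1/|\det(\nu_e,\nu_{e'})|$, one for each consecutive pair of which both members are edges. Say that such a pair \emph{abuts} if the gap between them is a single point without mass. By Lemma \ref{faces}, abutting pairs give exactly the terms of $\chi$: the fixed points, with sign $+$, and the term $\chi_\infty$, with sign $-$, if the point is $0$.

Any other pair is eventually separated by a mark. So, given a finite set $\cF$ of edges, each consecutive pair which does not abut eventually has a member outside $\cF$. These pairs contribute at most $2(\Lambda\sum_{e\notin\cF}\lambda_e)^{1/2}$, which is arbitrarily small.

(2) Take a finite set $\cF$ of edges in $Z$ and $\delta>0$. Replace each component $Q$ of $Z\setminus\bigcup\cF$ which has mass by an interval of length $\delta$ with density $N(Q)/\delta$. The components without mass are points. Lay the new intervals and the edges of $\cF$ end to end, in their original order. Put the origin at an end of the piece coming from the component that contained $0$, and continue by $(\pm1,0)dt$.

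The slope of $N(Q)$ lies between $\inf m$ and $\sup m$, and differs from that of a neighbouring edge $e$ by at least $d_e^\pm$. So we obtain a step measure. The weights of the new intervals tend to $0$ with $\delta$. Let $\cF$ exhaust the edges in $Z$, and let $\delta\to0$ fast enough. Then the claims on $\Lambda_{\cM^i}$ and $\chi_{\cM^i}$ follow from \eqref{slopes} and the proof of (1).

Mass is moved by at most $|Z\setminus\bigcup\cF|+(\#\cF+1)\delta$. This tends to zero because $E$ is null. So the measures $\sigma$ in \eqref{seta} converge weakly, and the maps $\xi$ converge in $C^\infty_{\rm loc}(\bbH)$. Fatou's lemma gives the two inequalities.
\end{proof}

We finish with two lemmas about the line $\eta=-R$ as $R\to\infty$. Put
\[
k_v=-\tfrac12\log G(v,v).
\]

\begin{lemma}\label{test}
For each mark of the measure coming from $X$, and all large $R$, there is a point on the line $\eta=-R$ at which, up to errors $o(R)$,
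\[
s=-mR,\qquad \log r=-cR,\qquad h=-\epsilon cR,\qquad
k_v=\begin{cases}cR&\text{if } v\parallel(m,1),\\0&\text{otherwise.}\end{cases}
\]
\end{lemma}
\begin{proof}
Take the point on the vertical line over the atom, or over a fixed point of the edge. For an edge, $\xi=(p,q)\log r+O(1)$. By Lemma \ref{local}, $G(v,v)$ is comparable to $r^2$ if $v\parallel(p,q)$ and to $1$ otherwise.

For an atom, $\xi=-(p,q)/2r+o(1/r)$ by \eqref{seta}, so $\log r$ and $h$ are $O(\log R)$. The matrix $G/r$ is unchanged by the conformal change. So Lemma \ref{koebe} shows that $k_v$ is Lipschitz for the hyperbolic metric, and $k_v=O(\log R)$.
\end{proof}

\begin{lemma}\label{step}
Consider a step measure with marks $1,\dots,n$, and let $t_0<\dots<t_n$ be their endpoints. Let $f$ be a continuous function on $\bbH$ which is bounded on bounded sets.
\begin{enumerate}
\item If $f$ has a limit $f_j$ at $t_j$ for $0<j<n$, then
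\[
\frac1R\int_{-m_1R}^{-m_nR}f(s,-R)\,ds\to\sum_j d_jf_j .
\]
\item If $f$ is smooth near $t_0$ in the coordinates of Lemma \ref{local} and vanishes on the boundary to the left of $t_0$, then $\int_{-\infty}^{-m_1R}f(s,-R)\,ds=O(1)$. The same holds at the other end.
\end{enumerate}
At $t_j$, for $0<j<n$, we have $\p_s=(c_j\p_{\xi'}-c_{j+1}\p_{\xi''})/d_j$.
\end{lemma}
\begin{proof}
If $m_j>m>m_{j+1}$, the coordinates $\xi',\xi''$ at $t_j$ of the point $\xi=-R(m,1)$ both tend to $-\infty$. By Lemmas \ref{local} and \ref{halfplane}, the point tends to $t_j$. So (1) follows by dominated convergence.

At $t_0$ we have $\xi'=s+m_1R$ and $\xi''=-c_1R$. For a fixed $C$, the part $\xi'<-C$ of the line lies in the chart, and $f=O(e^{2\xi'})$ there. This gives (2).

The last statement is the identity $d_j(1,0)=(m_j,1)-(m_{j+1},1)$.
\end{proof}

\section{The first Chern class}\label{first}

We first dispose of parallel edges. In this proposition the notation refers to the original metric.

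\begin{prop}\label{parallel}
If two edges are parallel, then $\int_X|\Ric|^2=\infty$. In particular this holds if $P$ is a strip.
\end{prop}
\begin{proof}
Let $v$ be the normal to one of the edges. Contracting the anti-self-dual form $\varrho$ with the Killing field of $v$ gives $|\Ric|^2=4|d(v\cdot Y)|^2/G(v,v)$. So, in any isothermal coordinate,
\[
\int_X|\Ric|^2=16\pi^2\int\frac{r}{G(v,v)}\,|\nabla(v\cdot Y)|^2 .
\]
By \eqref{boundary}, $Y$ extends continuously to each edge $e$, where $\nu_e\cdot Y=1$. Hence $v\cdot Y$ equals $1$ on one of our edges and a negative constant on the other.

If $P$ is a strip, Proposition \ref{lines} shows that $r/G(v,v)$ is a constant multiple of $U\beta/\sin\phi\geq c\beta$. The integral is at least $c\int\beta\,d\tau=\infty$.

Otherwise Theorem \ref{poisson} applies. Here $v\cdot w=0$, and $\det(v,N)$ is a non-zero measure supported in some interval $[-T,T]$. So $|\det(v,\Phi)|\le Cr/\rho^2$ for large $\rho$. From \eqref{V} and $\int K_t|t|\,dt=\rho$ we get
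\[
V\geq c\rho^{-3}\int_{|t|>2T}K_t|t|\,dt\geq c'\rho^{-2}.
\]
Thus $r/G(v,v)\geq c\rho$. The integral over each large semicircle is then bounded below by a positive constant.
\end{proof}

We return to the setting of Section \ref{inversion}.

\begin{lemma}\label{F1}
For a normalized measure let $F_1(\eta)=\int_\bbR(h_s-1)^2ds$. Then
\[
\cC(N)=\lim_{R\to\infty}\frac{F_1(-R)}{R}.
\]
\end{lemma}
\begin{proof}
By \eqref{seta} and Lemma \ref{local}, $h-s$ is a smooth function of $(e^{-2|s|},\eta)$ near $s=\pm\infty$. We may therefore differentiate under the integral and integrate by parts, which gives
\[
F_1''=-2\int_\bbR(h_{ss}h_{\eta\eta}-h_{s\eta}^2)\,ds\geq0 .
\]
By Lemma \ref{halfplane}, $\cC(N)=\int_{-\infty}^0F_1''$. It remains to show that $F_1'(\eta)\to0$ as $\eta\to0$.

For small real $\eps$ consider
\[
s^\eps=h-\frac\eps2\int\frac{d\sigma_1(t)}{|\zeta-\eps t|},\qquad
\eta^\eps=-\frac12\int\frac{d\sigma_2(t)}{|\zeta-\eps t|}.
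\]
Let $a=\sigma_2(\bbR)/2>0$. At $\eps=0$ the level set $\eta^\eps=-1$ is the semicircle $\rho=a$, and $V=a/\rho^2$ is positive up to the boundary. So this level set and the coordinates of Lemma \ref{local} at its ends depend smoothly on $\eps$. Hence so does the corresponding integral $F_1^\eps(-1)$.

The substitution $(\eps,H)\mapsto(-\eps,-H)$ preserves $\eta^\eps$ and changes the signs of $s^\eps$ and $h$. Thus $F_1^\eps(-1)$ is even in $\eps$. For $\eps>0$ we have $s^\eps(\zeta)=s(\zeta/\eps)$ and $\eta^\eps(\zeta)=\eta(\zeta/\eps)/\eps$, so $F_1^\eps(-1)=F_1(-\eps)$. The claim follows.
\end{proof}

\begin{prop}\label{ricci}
If $P$ contains no line, no two edges are parallel and $\Lambda<\infty$, then $\cC=\Lambda-2\chi$.
\end{prop}
\begin{proof}
Take a finite set $\cM$ of marks and the corresponding points of Lemma \ref{test}. Between the $j$th point and the next, $s$ increases by $d_jR+o(R)$, and $s-h$ changes by $(d_j-\epsilon_jc_j+\epsilon_{j+1}c_{j+1})R+o(R)$. The Cauchy--Schwarz inequality, \eqref{square} and Lemma \ref{F1} give $\cC\geq\Lambda_\cM-2\chi_\cM$. By Lemma \ref{approx}, $\cC\geq\Lambda-2\chi$.

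Now take a step measure, with set of marks $\cM$. Near $t_j$, the function $h-\epsilon_j\xi'-\epsilon_{j+1}\xi''$ is smooth in $(y',y'')$, where $\epsilon_0=1$ and $\epsilon_{n+1}=-1$. Near any other boundary point, $h\mp\xi'$ is smooth in $(y',\xi'')$. So $h_s$ is smooth in these coordinates. It equals $1$ on $\bbR\setminus Z$, and $(\epsilon_jc_j-\epsilon_{j+1}c_{j+1})/d_j$ at $t_j$ for $0<j<n$.

By Lemmas \ref{step} and \ref{F1} and by \eqref{square}, the step measure has $\cC=\Lambda_\cM-2\chi_\cM$. Lemma \ref{approx}(2) now gives $\cC\le\Lambda-2\chi$ for $X$.
\end{proof}

\section{The Pontryagin class}\label{pontryagin}

The argument has the same shape, with the matrix $G$ in place of the function $h$. For a normalized measure put
\[
S=\Tr(A_1^2),\qquad k=k_{(1,0)}=-\tfrac12\log G_{11}.
\]
In a $G$-orthonormal basis whose first vector is parallel to $v$, the matrix of $A_1$ is symmetric. Its diagonal entries are $-\p_sk_v$ and $\p_s(k_v+\log r)$. Hence
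\begin{equation}\label{S}
S\geq(\p_sk_v)^2+\big(\p_s(k_v+\log r)\big)^2\qquad\text{for every } v\neq0 .
\end{equation}

Near $s=\pm\infty$, Lemma \ref{local} gives $G=\diag(y,1)M$ with $y=e^{-2|s|}$. So $A_1$ and $A_2$ are smooth in $(y,\eta)$, and at $y=0$
\begin{equation}\label{ends}
A_1=\mp M^{-1}\diag(1,0)M,\qquad A_2=\tfrac12M^{-1}M_\eta .
\end{equation}
In particular $S=1+O(y)$. The limits $\kappa_\pm(\eta)=\lim_{s\to\pm\infty}(k-|s|)$ exist, and we define
\[
F_2(\eta)=\int_\bbR(S-1)\,ds-2\kappa_-(\eta)-2\kappa_+(\eta).
\]
For any $a\le b$ we also have
\begin{equation}\label{F2}
\begin{aligned}
F_2={}&\int_{-\infty}^a(S+2k_s+1)\,ds+\int_a^b(S+1)\,ds+\int_b^\infty(S-2k_s+1)\,ds\\
&-2k(a)-2k(b).
\end{aligned}
\end{equation}
Indeed, the right side does not depend on $a$ and $b$, and tends to $F_2$ as $a\to-\infty$ and $b\to\infty$. By \eqref{S}, the first and third integrands are non-negative.

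\begin{lemma}\label{F2limit}
For a normalized measure, $\cW(N)=\lim_{R\to\infty}F_2(-R)/R$.
\end{lemma}
\begin{proof}
From $\p_sA_2-\p_\eta A_1=-2[A_1,A_2]$ we get $2\Tr(A_1\p_sA_2)=S_\eta$. Therefore
\[
-2\Tr(dA_1\wedge dA_2)=-2\,d\Tr(A_1\,dA_2)=\big(S_{\eta\eta}-2\,\p_s\Tr(A_1\p_\eta A_2)\big)\,ds\wedge d\eta .
\]
The matrices in \eqref{ends} are upper triangular. The diagonal of $A_1$ is $(\mp1,0)$, and the first diagonal entry of $A_2$ is $-\kappa_\pm'$. So $\Tr(A_1\p_\eta A_2)\to\pm\kappa_\pm''$ as $s\to\pm\infty$, and the integral in $s$ of the density above is $F_2''$. Thus $F_2$ is convex and $\cW(N)=\int_{-\infty}^0F_2''$.

To see that $F_2'\to0$ as $\eta\to0$, use the family $(s^\eps,\eta^\eps)$ from Lemma \ref{F1}. By \eqref{joyce}, the rescaling replaces $G$ by $\diag(1,\eps)\,G\diag(1,\eps)$, and the reflection replaces it by $\diag(-1,1)\,G\diag(-1,1)$. Neither changes $S$ or $k$. So $F_2(-\eps)$ also extends to a smooth even function of $\eps$.
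\end{proof}

\begin{prop}\label{weyl}
If $P$ contains no line and no two edges are parallel, then $\cW=\Lambda$.
\end{prop}
\begin{proof}
Let $\cM$ be a finite set of marks with distinct slopes, and let $s_1<\dots<s_n$ be the corresponding points of Lemma \ref{test}. Apply \eqref{S} on $[s_j,s_{j+1}]$ with $v=(m_j,1)$. On this interval $k_v$ changes by $-c_jR+o(R)$, and $k_v+\log r$ changes by $-c_{j+1}R+o(R)$. So
\[
\int_{s_j}^{s_{j+1}}(S+1)\,ds\geq\left(\frac{c_j^2+c_{j+1}^2}{d_j}+d_j\right)R+o(R).
\]
Also $k(s_1)$ and $k(s_n)$ are $o(R)$. By \eqref{F2} and Lemma \ref{F2limit}, $\cW\geq\Lambda_\cM$. If all the angles are positive, Lemma \ref{approx} gives $\cW\geq\Lambda$.

Suppose that an angle of some edge $e$ is zero. Choose $e_0\neq e$, so that $d_e^-$ or $d_e^+$ vanishes. There are two possibilities.
\begin{itemize}
\item There are marks whose slopes differ from $m_e$ by arbitrarily small amounts $d>0$. Then $\cW\geq c_e^2/d$ for each of them.
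\item There is an atom of slope $m_e$. Then, for $v=(m_e,1)$, the function $k_v$ changes by $c_eR+o(R)$ over an interval of length $o(R)$. Using \eqref{F2} with this interval gives $F_2(-R)/R\to\infty$.
\end{itemize}
Either way $\cW=\infty=\Lambda$.

It remains to show that $\cW\le\Lambda$ when $\Lambda<\infty$. Take a step measure, with set of marks $\cM$. By Lemma \ref{local}, $A_1$ is smooth in the boundary coordinates. For $0<j<n$, its eigenvalues at $t_j$ are $c_j/d_j$ and $-c_{j+1}/d_j$, by the last statement of Lemma \ref{step}. The function $k_s$ is bounded on bounded sets by \eqref{S}. Near $t_0$ the function $k+\xi'$ is smooth in $(y',y'')$, and $S+2k_s+1$ vanishes where $y'=0$. It follows that $k=O(1)$ at $\xi=-R(m_1,1)$, where $\xi'=0$. The corresponding statements hold at $t_n$.

Apply Lemma \ref{step} to \eqref{F2}, with $a=-m_1R$ and $b=-m_nR$. This shows that the step measure has $\cW=\Lambda_\cM$. Lemma \ref{approx}(2) finishes the proof.
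\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $r$ is constant, then $X$ is flat and $P=\bbR^2$. Otherwise, the cases in which $P$ contains a line or two edges are parallel are covered by Propositions \ref{lines} and \ref{parallel}. In the remaining cases, combine \eqref{CW} and \eqref{split} with Propositions \ref{ricci} and \ref{weyl}. The convergence of $\chi$ is in Lemma \ref{approx}.
\end{proof}

\section{Explicit calculations}\label{explicit}

We go back to the coordinates of Section \ref{metrics}. The next proposition extends the constructions of \cite{as,f}. In particular, it realizes all the possibilities in Corollary \ref{cor}(2).

\begin{prop}\label{exist}
Divide $\bbR$ into intervals $e$ by a non-empty closed discrete set. Let $N$ have density $\nu_e\in\bbZ^2$ on $e$, and atoms at some of the division points. Assume that $\int(1+t^2)^{-1}d|N|<\infty$, and that $\det(n,n')>0$ whenever a density or atom $n$ precedes another one $n'$. Assume also that either $\inf_e w\cdot\nu_e>0$, or $w=0$ and there are finitely many intervals.

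Then \eqref{rep} and \eqref{joyce} define a complete scalar-flat K\"ahler toric orbifold whose edges are the intervals $e$. It is a manifold if the $\nu_e$ are primitive and $\det(\nu_e,\nu_{e'})=1$ at each division point without an atom.
\end{prop}
\begin{proof}
We have $V>0$ by \eqref{V}. Let $\Sigma$ be $\overline\bbH$ minus the atoms. In $\Sigma\times\bbT^2$, collapse the circle generated by $\nu_e$ over each $e$, and the whole torus over each corner. By Lemma \ref{local}, the metric extends smoothly in the uniformizing coordinates $(e^{\xi'+i\theta'},\xi''+i\theta'')$ and $(e^{\xi'+i\theta'},e^{\xi''+i\theta''})$.

For completeness we use \eqref{V}. Near an atom $b$, the pairs formed by $b$ and points of the two adjacent edges give
\[
V\geq c\rho_b^{-3}\int_{|t-b|<\delta}K_t\,|t-b|\,dt\geq c'\rho_b^{-2}.
\]
If $w\neq0$, then $V\geq\inf w\cdot\nu_e$ everywhere. If $w=0$, the pairs taken from the first and last edges give $V\geq c/\rho$ for large $\rho$. So every divergent path has infinite length.
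\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Suppose that the energy is finite. By Theorem \ref{main}, $P$ contains no line, no two edges are parallel and all the angles are positive. Each fixed point contributes $1$ to $\chi$, so there are finitely many fixed points. The ends of $X$ are those of $\Sigma$, and correspond to the points of $E\cup\{\infty\}$. If there are finitely many ends, there are therefore finitely many edges. The converse is immediate from Theorem \ref{main}, and (2) follows.

If there is one end, then $E=\emptyset$ and \eqref{rep} is the formula of \cite{as}. The angles at the corners are positive. Those at infinity are positive exactly when $w$ is zero or interior to the asymptotic cone. This proves (1).

For (3), fix $0<\phi_0<\phi_1<\dots<\pi/2$. For $i\geq0$ choose a primitive vector $\nu_i$, with argument in the middle third of $(\phi_i,\phi_{i+1})$, which is so long that
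\[
\frac{2\cot\big((\phi_{i+1}-\phi_i)/3\big)}{|\nu_i|^2}<\frac{2^{-i-1}\eps}{32\pi^2}.
\]
Choose $t_1<t_2<\cdots$ with $t_i\geq2^i|\nu_i|$, and let $t_0=-\infty$. Give $N$ the density $\nu_i$ on $(t_i,t_{i+1})$, and the atom $(\cos\phi_i,\sin\phi_i)$ at $t_i$ for $i\geq1$. Take $w=(1,1)$.

Proposition \ref{exist} gives a complete manifold with an end at each $t_i$ and no fixed points. Both angles of the $i$th edge are at least $(\phi_{i+1}-\phi_i)/3$. So $\chi=0$, and the energy is $32\pi^2\Lambda\in(0,\eps)$.
\end{proof}

Finally we specialize to the metrics of \cite{as}. List the normals $\nu_1,\dots,\nu_d$ counterclockwise. Put $(\nu_0,\nu_{d+1})=(\nu,-\nu)$ if the parameter $\nu=w^\perp$ is not zero, and $(\nu_0,\nu_{d+1})=(-\nu_d,-\nu_1)$ if it is. By \eqref{dets},
\[
\frac1{32\pi^2}\int_X|\TR|^2=\sum_{i=1}^d\frac{\det(\nu_{i-1},\nu_{i+1})}{\det(\nu_{i-1},\nu_i)\det(\nu_i,\nu_{i+1})}-\sum_{i=1}^{d-1}\frac1{\det(\nu_i,\nu_{i+1})}+\chi_\infty .
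\]
In the first sum, the term of a bounded edge is minus the self-intersection of the corresponding curve.

For example, the minimal resolution of the $A_{n-1}$ singularity has normals $(n,1),\dots,(0,1)$. Let $a=w\cdot(n,1)$ and $b=w\cdot(0,1)$. Then
\[
\int_X|\TR|^2=\begin{cases}32\pi^2\left(n-\dfrac1n\right)&\text{if } w=0,\\[3mm]
32\pi^2\left(n+\dfrac{(a-b)^2}{n\,ab}\right)&\text{if } w\neq0 .\end{cases}
\]
For $n=1$ the second line is Weber's formula \cite{w1}. Up to normalizing constants, the two characteristic integrals found for this family in \cite{s1} are our $\Lambda$ and $\Lambda-2\chi$. The final proposition of the July 2012 version of that paper combines them with relative weights different from those given by \eqref{split}.

\end{document}
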